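# A Short Proof that the Persistent Laplacian of a Simplicial Map Recovers Persistent Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gülen, Mémoli, Wan and Wang attached a persistent Laplacian to every weight preserving simplicial map $f:K\to L$. They proved that its nullity in degree $q$ is the rank of the induced map $H_q(K)\to H_q(L)$. Their argument rests on a theory of Schur complements of positive semi-definite operators.

In this paper, we prove their theorem in a few lines, using only orthogonal complements. The proof needs no Schur complement, pseudoinverse, choice of basis or Hodge theorem. It does not use the weight preserving hypothesis either, so the theorem holds for arbitrary weights, even when the operator is not self-adjoint. Separately, we give a short derivation of their Schur complement formulas.

## 1 Introduction

The combinatorial Laplacian of a simplicial complex is an operator on chains whose kernel, by a theorem of Eckmann [3], is isomorphic to homology. Lieutier [6] and Wang, Nguyen and Wei [11] introduced a persistent version for an inclusion $K\hookrightarrow L$. Its nullity is the persistent Betti number of the pair; see [10, Theorem 2.7]. This result has been extended to chain maps that preserve inner products [9] and to inclusions of Hilbert complexes [12]. All of these maps are injective.

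Maps that identify vertices, such as those produced by coarsening, require a different operator. Gülen, Mémoli, Wan and Wang [4] constructed one for weight preserving simplicial maps and showed that its nullity is again the persistent Betti number [4, Theorem 7]. They first prove that the map is an isometry on the orthogonal complement of its kernel. They then show that Schur complements do not depend on bases, and use an extremal characterization to express the down persistent Laplacian as a Schur complement. Finally, they compute the kernel of a Schur complement and apply the algebraic Hodge theorem [7].

We know of no other proof for this operator when the map is not injective. Liu, Feng and Liu [8] also consider non-injective maps, but with a different operator (see Remark 4).

**Contributions.** We remove all of the intermediate results above from the proof.

- In Section 2, we determine the kernel of the persistent Laplacian for arbitrary weights (Theorem 1). This contains [4, Theorem 7]. The complete proof is Appendix A.
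- In Section 3, we recover the Schur complement formulas of [4] by one orthogonal projection. Theorem 1 does not depend on this section.

The subspaces that occur in our proof already occur in [4], and the last step, which passes to homology, is the standard one used there. The identity $(U+U')^\perp=U^\perp\cap U'^\perp$ takes the place of the Schur complement theory. It is the elementary fact behind the classical range and kernel formulas for shorted operators [1, 2]. Our contribution is to apply it directly to the definition, and to observe that it also makes self-adjointness unnecessary.

## 2 Persistent Laplacian and persistent Betti numbers

### 2.1 Basics

**Linear algebra.** All vector spaces are real and finite dimensional, and subspaces carry the restricted inner product. Besides the usual rules for orthogonal complements, we use two identities for a linear map $T$ between inner product spaces:
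$$
\operatorname{Im}T^*=(\ker T)^\perp,\qquad \ker (TT^*)=(\operatorname{Im}T)^\perp. \tag{1}
$$
The first is immediate from the definition of the adjoint. The second follows from the first and $\langle TT^*v,v\rangle=\|T^*v\|^2$.

**Chains and weights.** Let $K$ be a finite simplicial complex with a positive weight $w^K(\sigma)$ on each simplex. We write $C_q^K$ for its real chain groups, with $C_{-1}^K=0$, and $\partial_q^K$ for its boundary maps. The oriented simplices are declared orthogonal, with $\|[\sigma]\|^2=1/w^K(\sigma)$.

**Simplicial maps.** A simplicial map $f:K\to L$ induces a chain map $f_q:C_q^K\to C_q^L$, and hence a map $H_q(f):H_q(K)\to H_q(L)$. The *persistent Betti number* $\beta_q^{K,L}$ is the rank of $H_q(f)$. The map $f$ is *weight preserving* if each simplex in its image has weight equal to the total weight of the simplices of the same dimension that map onto it. We do not assume this.

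### 2.2 The kernel of the persistent Laplacian

Fix $f:K\to L$ and $q\ge 0$, and put
$$
Z:=\ker\partial_q^K,\qquad P:=f_q(Z),\qquad B:=\operatorname{Im}\partial_{q+1}^L .
$$
Following [4], restrict the boundary map of $L$ and the adjoint boundary map of $K$ to obtain
$$
\begin{aligned}
u&:\{c\in C_{q+1}^L \mid \partial_{q+1}^Lc\in P\}\to \operatorname{Im}f_q, & u(c)&:=\partial_{q+1}^Lc,\\
d&:\{c\in C_{q-1}^K \mid (\partial_q^K)^*c\in(\ker f_q)^\perp\}\to(\ker f_q)^\perp, & d(c)&:=(\partial_q^K)^*c .
\end{aligned}
$$
These maps are denoted $\partial_{q+1}^{L,K}$ and $\delta_{q-1}^{K,L}$ in [4]. Let $\hat f_q:(\ker f_q)^\perp\to\operatorname{Im}f_q$ be the linear bijection obtained by restricting $f_q$. The *up*, *down* and full *persistent Laplacians* are the following operators on $\operatorname{Im}f_q$:
$$
\Delta_{q,\mathrm{up}}^{K,L}:=uu^*,\qquad
\Delta_{q,\mathrm{down}}^{K,L}:=\hat f_q\,dd^*\,\hat f_q^{-1},\qquad
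\Delta_q^{K,L}:=\Delta_{q,\mathrm{up}}^{K,L}+\Delta_{q,\mathrm{down}}^{K,L}.
$$
For weight preserving $f$, these are exactly the operators of [4]. The formulas make sense for any weights.

**Theorem 1 (Kernel of the persistent Laplacian).** *Let $f:K\to L$ be any simplicial map between finite weighted simplicial complexes, and let $q\geq0$. Then*
$$
\ker\Delta_q^{K,L}=P\cap(P\cap B)^\perp ,
$$
*and $y\mapsto[y]$ is an isomorphism from this space onto $\operatorname{Im}H_q(f)$. In particular, $\operatorname{nullity}(\Delta_q^{K,L})=\beta_q^{K,L}$.*

The proof, in Appendix A, rests on one observation: a chain of $K$ is mapped into $P$ exactly when it is orthogonal to $\operatorname{Im}d$. This identifies the kernel of the down part. It also shows that the up and down parts cannot cancel each other.

**Remark 2 (Arbitrary weights).** Without weight preservation, $\Delta_q^{K,L}$ need not be self-adjoint. Let $f$ be the identity of the path with edges $12$ and $23$, with all weights equal to $1$ except $w^L(23)=2$. Then $\Delta_1^{K,L}$ has matrix $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ in the basis $[12],[23]$. This is an orthogonal basis of $C_1^L$ whose vectors have different lengths, so the operator is not self-adjoint. Theorem 1 still applies.

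**Example 3.** This is a reduced form of an example in [4, Section 4]. Let $L$ be the graph with edges $12,23,13$, and let $K$ be $L$ with an extra edge $14$. Let $f$ fix $1,2,3$ and send $4$ to $2$. Give the vertex $2$ and the edge $12$ of $L$ weight $2$, and set all other weights to $1$. Then $f$ is weight preserving.

For $q=1$ we have $B=0$, so $\ker\Delta_1^{K,L}=P$ is spanned by $[12]+[23]-[13]$. The image of this chain under $\hat f_1^{-1}$ is $\tfrac12([12]+[14])+[23]-[13]$, which is not a cycle. In fact $Z\cap(\ker f_1)^\perp=0$. Thus, unlike for inclusions, harmonic chains need not lift under $\hat f_q^{-1}$ to cycles of $K$. They lift to $Z+\ker f_q$, which is the space used in the proof.

**Remark 4.** The operator of [8] acts on $C_q^K$. It is a sum of positive semi-definite terms, two of which are $(\partial_q^K)^*\partial_q^K$ and the orthogonal projection onto $\ker f_q$. Its kernel therefore lies in $Z\cap(\ker f_q)^\perp$. By Example 3, it cannot be substituted for $\Delta_q^{K,L}$ in Theorem 1.

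## 3 Schur restriction and the persistent Laplacian

Schur complements are also the basis of the algorithm in [4]. We show here that the formulas behind that algorithm have a short proof as well.

Let $M$ be a self-adjoint positive semi-definite operator on $V$, and let $W\subseteq V$ be a subspace. Choose any bases of $W$ and $W^\perp$, and let $M_{ij}$ be the blocks of $M$ with respect to $V=W\oplus W^\perp$. The *Schur restriction* $\mathbf{Sch}(M,W)$ is the operator on $W$ with matrix
$$
M_{11}-M_{12}M_{22}^\dagger M_{21},
$$
where $\dagger$ is the Moore–Penrose inverse.

The next statement combines [4, Propositions 9 and 10]. It is a finite dimensional form of Krein's projection formula for the shorted operator [5]; see also [1, 2].

**Proposition 5.** *Let $M=TT^*$ for a linear map $T:X\to V$ between inner product spaces, and let $T_W:T^{-1}(W)\to W$ be the restriction of $T$. Then $\mathbf{Sch}(M,W)=T_WT_W^*$. Since every self-adjoint positive semi-definite $M$ has such a factorization, $\mathbf{Sch}(M,W)$ does not depend on the chosen bases.*

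Applying it twice gives [4, Theorem 11], again for arbitrary weights.

**Corollary 6.** *Let $\iota:P\hookrightarrow\operatorname{Im}f_q$ be the inclusion, so that $\iota^*$ is the orthogonal projection onto $P$. Then*
$$
\begin{aligned}
\Delta_{q,\mathrm{down}}^{K,L}&=\hat f_q\circ\mathbf{Sch}\big((\partial_q^K)^*\partial_q^K,\ (\ker f_q)^\perp\big)\circ\hat f_q^{-1},\\
\Delta_{q,\mathrm{up}}^{K,L}&=\iota\circ\mathbf{Sch}\big(\partial_{q+1}^L(\partial_{q+1}^L)^*,\ P\big)\circ\iota^*.
\end{aligned}
$$

## 4 Discussion

Our proofs never refer to simplices. They apply unchanged to any chain map between complexes of finite dimensional inner product spaces. Weight preservation is useful because it guarantees that $\Delta_q^{K,L}$ is self-adjoint, but the nullity does not depend on it.

It would be natural to treat non-injective maps between the Hilbert complexes of [12]. There $Z+\ker f_q$ need not be closed, and the equivalence (3) below would require an additional hypothesis or a modified statement.

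## A Details for Section 2

**Proof of Theorem 1.** By the definitions of $u$ and $d$, and since $\operatorname{Im}(\partial_q^K)^*=Z^\perp$,
$$
\operatorname{Im}u=P\cap B,\qquad \operatorname{Im}d=Z^\perp\cap(\ker f_q)^\perp=(Z+\ker f_q)^\perp. \tag{2}
$$
As $Z+\ker f_q$ is the preimage of $P$ under $f_q$, every $c\in C_q^K$ satisfies
$$
f_q(c)\in P\iff c\perp\operatorname{Im}d. \tag{3}
$$

Let $y\in\operatorname{Im}f_q$ and $x:=\hat f_q^{-1}(y)$, so that $\Delta_q^{K,L}y=uu^*y+f_q(dd^*x)$. If this sum is zero, then $f_q(dd^*x)=-uu^*y\in P$. By (3), the vector $dd^*x\in\operatorname{Im}d$ is then orthogonal to $\operatorname{Im}d$, so it is zero. Therefore
$$
\begin{aligned}
\Delta_q^{K,L}y=0
&\iff dd^*x=0\ \text{ and }\ uu^*y=0\\
&\iff x\perp\operatorname{Im}d\ \text{ and }\ y\perp\operatorname{Im}u &&\text{by (1)}\\
&\iff y\in P\ \text{ and }\ y\perp P\cap B &&\text{by (3) and (2).}
\end{aligned}
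$$

Finally, the map $P\to H_q(L)$, $y\mapsto[y]$, has image $\operatorname{Im}H_q(f)$ and kernel $P\cap B$. It therefore sends the orthogonal complement of $P\cap B$ in $P$ isomorphically onto $\operatorname{Im}H_q(f)$. ∎

## B Details for Section 3

**Proof of Proposition 5.** Let $E:=T^{-1}(W)$, and let $\pi$ be the orthogonal projection of $V$ onto $W^\perp$. Since $E=\ker(\pi T)$, equation (1) gives $E^\perp=T^*(W^\perp)$.

Fix $w\in W$. For $e\in E$ we have $\langle T^*w,e\rangle=\langle w,T_We\rangle=\langle T_W^*w,e\rangle$, so $T_W^*w-T^*w\in E^\perp$. Hence $T^*(w+v)=T_W^*w$ for some $v\in W^\perp$. Applying $T$ gives $M(w+v)=T_WT_W^*w\in W$. Identifying each block with the map it represents, this reads
$$
M_{11}w+M_{12}v=T_WT_W^*w,\qquad M_{21}w+M_{22}v=0. \tag{4}
$$

Put $v':=v+M_{22}^\dagger M_{21}w\in W^\perp$. By (4), $v'=v-M_{22}^\dagger M_{22}v$. Since $M_{22}M_{22}^\dagger M_{22}=M_{22}$, we get $M_{22}v'=0$. Thus $\|T^*v'\|^2=\langle M_{22}v',v'\rangle=0$, so $Mv'=0$ and in particular $M_{12}v'=0$. This says that $M_{12}v=-M_{12}M_{22}^\dagger M_{21}w$. Substituting into the first equation of (4) gives $\mathbf{Sch}(M,W)w=T_WT_W^*w$. ∎

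**Proof of Corollary 6.** For $T=(\partial_q^K)^*$ and $W=(\ker f_q)^\perp$, we have $d=T_W$. For $T=\partial_{q+1}^L$ and $W=P$, we have $u=\iota\circ T_W$. Apply Proposition 5 in each case. ∎
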